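\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathsf{X}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Top}{\mathsf{Top}_0}
\newcommand{\Dcpo}{\mathsf{Dcpo}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MT}{\mathcal{M}_{\T}}
\newcommand{\s}{\mathrm{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\ext}[1]{\overline{#1}}
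\newcommand{\df}[1]{\emph{\textbf{#1}}}
\newcommand{\KZ}{Kock-Z\"oberlein}
\DeclareMathOperator{\rk}{rk}

\title{Algebraic algebras and their largest bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hofmann and Sousa characterised the free algebras of a \KZ{} monad by means of a
subobject of compact elements, assuming that the monad sends regular
monomorphisms to monomorphisms. We give a characterisation which holds for
\emph{every} \KZ{} monad on posets, on dcpos, on T$_0$ spaces, and on any other
full subcategory of T$_0$ spaces with equalisers and intersections. It iterates
the passage to compact elements and produces the largest basis of a free algebra.
One step suffices for posets and for T$_0$ spaces, whereas for dcpos the number
of steps can be any positive ordinal. Without its assumption, the original
criterion remains true on posets, but each of its two implications fails
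elsewhere. Finally, we show that over arbitrary base categories the problem
contains that of recognising the free algebras of an arbitrary monad.
\end{abstract}

\maketitle

\section{Introduction}

A free algebra usually does not single out its generators: a non-trivial free
group has several bases, and none of them is distinguished. Domain theory offers a
different picture. An algebraic domain is the ideal completion of its poset of
compact elements, and these elements are defined by the order alone. The natural
setting for this phenomenon is that of \KZ{} monads \cite{Koc95,EF99}; see
\cite{AB26} for their recent extension to higher categories.

Building on work of Rosebrugh and Wood \cite{RW04}, Hofmann and Sousa turned the
example into a general theorem. Let $\T=(T,m,e)$ be a \KZ{} monad on an
order-enriched category with equalisers. Let $(X,\alpha)$ be an algebra whose
structure has a left adjoint $t$, as is the case for free algebras. The equaliser
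$i:A\to X$ of $t$ and $e_X$ plays the part of the compact elements. According to
\cite[Theorem~3.18]{HS17}, $X$ is free, or \emph{algebraic}, if and only if $i$
is $\T$-dense and $\alpha\cdot Ti$ is an epimorphism, \emph{provided that $T$
sends regular monomorphisms to monomorphisms}. This proviso excludes some very
simple monads on posets. It also excludes the Hoare monad of Scott-closed subsets
on dcpos. Our aim is to find out what is true without it.

Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:derived} we
repeat the passage from $X$ to $A$ transfinitely. This gives the \emph{derived
sequence} of $X$, which continues as long as a certain adjoint exists. If it never
breaks off, then $X$ is algebraic. For the monads that we call \emph{tame}, the
converse holds and the sequence ends at the largest basis of $X$
(Theorem~\ref{thm:derived}). The monads of \cite{HS17} are tame, and their
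sequences end after one step.

Our main result is Theorem~\ref{thm:main} in Section~\ref{sec:spaces}. On any
full subcategory of $\Top$ with equalisers and intersections, such as $\Pos$,
$\Dcpo$ or $\Top$ itself, this characterisation holds for all \KZ{} monads, of
either variance, with no further hypothesis. In the same section we show that the
criterion of Hofmann and Sousa holds word for word for all \KZ{} monads on
$\Pos$. On $\Top$ it can accept an algebra which is not free, but it becomes
correct when $\T$-density is slightly strengthened.

On $\Dcpo$ the iteration is really needed. We prove in Section~\ref{sec:hoare}
that, for the Hoare monad, every positive ordinal is the length of a derived
sequence, and that no bounded part of the sequence can replace the whole in our
test (Theorem~\ref{thm:ordinals}). In particular, the original criterion rejects
some free algebras. Finally, Section~\ref{sec:arbitrary} explains why some
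restriction on the monad or on the base category must remain. The algebras of any
monad embed into the split algebras of a \KZ{} monad in a way which preserves and
reflects freeness (Theorem~\ref{thm:universal}). Thus canonical bases need not
exist, and freeness can be undecidable.

The iterated equaliser is due to Fakir \cite{Fak70}, who builds it from a given
object of generators; the point here is to recover it from the algebra alone. For
the link between bases and such equalisers see also \cite{Koc95,Jac13}. The Hoare
monad has a literature of its own. Ho and Zhao \cite{HZ09} introduced the first
step of the sequence and characterised the free algebras over complete
semilattices. A canonical dcpo with a given lattice of Scott-closed sets is
provided by the reflection studied by He, Lyu, Chen and Kou \cite{HLCK26}; see
also \cite{CH26}, and \cite{SD26} for a duality for Scott-open lattices. We claim
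no priority for the special case recorded in Corollary~\ref{cor:hoare}.

\section{Preliminaries on \KZ{} monads}\label{sec:prelim}

Let $\T=(T,m,e)$ be an order-enriched monad on an order-enriched category $\X$.
For an algebra $(X,\alpha)$ and a morphism $f:Y\to X$, we write
$\ext f=\alpha\cdot Tf$. The assignment $f\mapsto\ext f$ is an order isomorphism
from $\X(Y,X)$ onto the poset of homomorphisms $TY\to X$, with inverse
$g\mapsto g\cdot e_Y$.

\begin{definition}
A \df{basis} of an algebra $X$ is a morphism $j:Y\to X$ such that $\ext j$ is
invertible, and $X$ is \df{algebraic} if it has a basis. A \df{largest basis} is
a monic basis through which every basis factors.
\end{definition}

\begin{definition}
We call $\T$ a \df{lower} monad if $Te_Y\le e_{TY}$ for all $Y$, and an
\df{upper} monad if $Te_Y\ge e_{TY}$ for all $Y$. By a \df{\KZ{} monad} we mean a
monad of either variance.
\end{definition}

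The rest of this section is worded for lower monads. It applies to upper monads
after reversing the order of the hom-sets. We use the following facts and notions
from \cite{Koc95} and \cite[Sections~2 and~3]{HS17}.
\begin{enumerate}[label=(K\arabic*)]
\item Every retraction of $e_X$ is an algebra structure on $X$. Hence retracts of
algebras are algebras.
\item If $X$ is an algebra, then $\ext{g\cdot e_Y}\le g$ for every morphism
$g:TY\to X$. (Compose $Te_Y\le e_{TY}$ with $\ext g$.)
\item An algebra $(X,\alpha)$ is \df{split} if $\alpha$ has a left adjoint $t$.
A morphism $t$ is left adjoint to $\alpha$ precisely when it is a homomorphism
with $\alpha\cdot t=\id$, and then $t\le e_X$. The free algebra $TY$ is split,
with $t=Te_Y$.
\item A morphism $f$ is \df{$\T$-dense} if $Tf$ has a right adjoint $g$, and then
$g$ is a homomorphism. We write $f\in\MT$ if in addition $g\cdot Tf=\id$.
\end{enumerate}

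\begin{theorem}[{\cite[Theorem~3.18]{HS17}}]\label{thm:HS}
Suppose that $\X$ has equalisers and that $T$ sends regular monomorphisms to
monomorphisms. Let $X$ be a split algebra and $i:A\to X$ the equaliser of $t$ and
$e_X$. Then $X$ is algebraic if and only if
\begin{equation}\label{HS}
\text{$i$ is $\T$-dense and $\ext i$ is an epimorphism in $\X$.}\tag{HS}
\end{equation}
\end{theorem}

The following part of its proof needs no assumption on $T$.

\begin{lemma}\label{lem:first}
Let $X$ be a split algebra and let $i:A\to X$ satisfy $t\cdot i=e_X\cdot i$. Then
$Ti=t\cdot\ext i$. Moreover, $i$ is a basis if and only if $i\in\MT$ and $\ext i$
is an epimorphism.
\end{lemma}

\begin{proof}
The homomorphisms $Ti$ and $t\cdot\ext i$ agree after composition with $e_A$. If
$\ext i$ is invertible, then $(\ext i)^{-1}\cdot\alpha$ is a right adjoint and a
retraction of $Ti$. Conversely, if $i\in\MT$, then $Ti$ is a split monomorphism.
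Hence so is $\ext i$, which is therefore invertible as soon as it is epic.
\end{proof}

\section{Derived sequences of split algebras}\label{sec:derived}

\begin{assumption}\label{ass}
In this section $\T$ is a \KZ{} monad on $\X$, and $\X$ is well-powered and has
equalisers and intersections of chains of subobjects. Inequalities refer to the
given order of $\X$, whatever the variance of $\T$.
\end{assumption}

\begin{definition}
Let $X$ be an algebra. A \df{splitting} of a subobject $i:A\to X$ is a
homomorphism $s:X\to TA$ with $\ext i\cdot s=\id$ and $s\cdot i\le e_A$.
\end{definition}

The inequality is equivalent to $s\cdot\ext i\le\id$. So a splitting is left
adjoint to $\ext i$, and there is at most one.

\begin{definition}
The \df{derived sequence} of a split algebra $X$ consists of subobjects
$i_\xi:A_\xi\to X$ and homomorphisms $s_\xi:X\to TA_\xi$, defined as follows.
\begin{itemize}
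\item $A_0=X$ and $s_0=t$.
\item $A_{\xi+1}\to A_\xi$ is the equaliser of $s_\xi\cdot i_\xi$ and
$e_{A_\xi}$. At limit ordinals we take intersections.
\item For $\xi\ge1$, $s_\xi$ is the splitting of $i_\xi$. If there is none, the
sequence \df{breaks off} at $\xi$.
\end{itemize}
If it never breaks off, its \df{length} is the least $\xi$ with
$A_{\xi+1}=A_\xi$, and this $A_\xi$ is its \df{final term}.
\end{definition}

The length exists because $\X$ is well-powered. Note that $i_1$ is the equaliser
of Theorem~\ref{thm:HS}, and that the whole construction is invariant under
isomorphisms of algebras.

We compare it with Fakir's tower \cite{Fak70} of an object $Y$. This is the
sequence of factorisations
\[
Y\xrightarrow{\;h_\xi\;}F_\xi Y\xrightarrow{\;j_\xi\;}TY
\]
of $e_Y$ in which $j_0=\id$, the morphism $F_{\xi+1}Y\to F_\xi Y$ is the
equaliser of $Th_\xi\cdot j_\xi$ and $e_{F_\xi Y}$, and intersections are taken
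at limit ordinals. The morphism $h_{\xi+1}$ exists by naturality of $e$.

\begin{definition}
The monad $\T$ is \df{tame} if $Th_\xi\cdot j_\xi\le e_{F_\xi Y}$ for all $Y$ and
all $\xi\ge1$.
\end{definition}

\begin{proposition}\label{prop:tame}
Suppose that $T$ sends regular monomorphisms to monomorphisms, or that
$h_1:Y\to F_1Y$ is epic for all $Y$. Then all towers are constant from $F_1Y$ on,
and $\T$ is tame.
\end{proposition}

\begin{proof}
It suffices to show that $Th_1\cdot j_1=e_{F_1Y}$. The two sides agree after
composition with $h_1$, which settles the second case. In the first case,
$Tj_1=Te_Y\cdot\ext{j_1}$ by Lemma~\ref{lem:first}, so $\ext{j_1}$ is monic. Its
section $Th_1$ is thus its inverse, and
$Th_1\cdot j_1=Th_1\cdot\ext{j_1}\cdot e_{F_1Y}=e_{F_1Y}$.
\end{proof}

\begin{theorem}\label{thm:derived}
Under Assumption~\ref{ass}, the following assertions hold.
\begin{enumerate}
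\item If the derived sequence of a split algebra never breaks off, then its final
term is a basis and all later terms are equal to it.
\item $\T$ is tame if and only if, for every algebraic algebra, the derived
sequence never breaks off and its final term is a largest basis. In this case the
derived sequence of $TY$ is given by $A_\xi=F_\xi Y$ and $s_\xi=Th_\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $A_{\xi+1}=A_\xi$, then $s_\xi\cdot i_\xi=e_{A_\xi}$, and so
$s_\xi\cdot\ext{i_\xi}=\id$. Hence $s_\xi$ is inverse to $\ext{i_\xi}$. It is then
also the splitting at all later stages.

(2) Let $\T$ be tame and let $j:Y\to X$ be any basis. We identify $X$ with $TY$
along $\ext j$, so that $j=e_Y$. We have $t=Th_0$. For $\xi\ge1$, the
homomorphism $Th_\xi$ satisfies $\ext{j_\xi}\cdot Th_\xi=\ext{e_Y}=\id$, so by
tameness it is the splitting of $j_\xi$. By induction, the derived sequence of
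$X$ is the tower of $Y$. Therefore it never breaks off, and $j$ factors through
its final term. This term does not depend on $j$ and is a basis by~(1).

Conversely, suppose that the derived sequence of $TY$ never breaks off and that
$e_Y=i_\xi\cdot k_\xi$ for suitable morphisms $k_\xi$. Since $k_\xi$ factors
through $A_{\xi+1}$, we get
\[
s_\xi\cdot e_Y=e_{A_\xi}\cdot k_\xi=Tk_\xi\cdot e_Y ,
\]
whence $s_\xi=Tk_\xi$. So the derived sequence is the tower of $Y$, with
$k_\xi=h_\xi$, and the inequalities $s_\xi\cdot i_\xi\le e_{A_\xi}$ for $\xi\ge1$
express tameness.
\end{proof}

\begin{remark}\label{rem:onestep}
In the two cases of Proposition~\ref{prop:tame}, it follows that a split algebra
is algebraic if and only if $i_1$ is a basis; here only equalisers are needed in
$\X$. If $Ti_1$ is monic and has a right adjoint $g$, then
$Ti_1\cdot g\cdot Ti_1=Ti_1$ gives $i_1\in\MT$. With Lemma~\ref{lem:first}, we
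thus recover Theorem~\ref{thm:HS}.
\end{remark}

\section{Algebraic algebras over categories of spaces}\label{sec:spaces}

We now show that tameness is automatic in the usual categories of domain theory
and topology.

\begin{definition}
A \df{category of spaces} is a full subcategory $\X$ of $\Top$ which has
equalisers and intersections of chains of subobjects, not necessarily formed as in
$\Top$. Its hom-sets are ordered pointwise by the specialisation order.
\end{definition}

Examples are $\Top$, all its full reflective or coreflective subcategories,
$\Pos$ (with the Alexandrov topologies) and $\Dcpo$ (with the Scott topologies).
With our choice of order, the filter monads of \cite{HS17} are upper monads.

Idempotents split in a category of spaces. So, if it contains a non-empty space,
it contains a singleton. Consequently its monomorphisms are injective, and it is
well-powered. We write $\s=\{0<1\}$ for the Sierpi\'nski space. For a point $z$
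of a space $Z$, we let $\chi_z:Z\to\s$ be the continuous map which vanishes
exactly on $\dn z$.

\begin{lemma}\label{lem:S}
Let $\T$ be a \KZ{} monad on a category of spaces $\X$, and suppose that $\T$ is
not idempotent. Then $\s$ is (homeomorphic to) an algebra, and all the morphisms
$i_\xi$ and $j_\xi$ of Section~\ref{sec:derived} are order embeddings.
\end{lemma}

\begin{proof}
For some $Y$, the comparable maps $Te_Y$ and $e_{TY}$ are different. So the
algebra $TTY$ has points $x<y$. Sending $\dn x$ to $x$ and all other points to $y$
defines a continuous idempotent with image homeomorphic to $\s$. It splits in
$\X$, and (K1) applies. The functors $\X(1,-)$ and $\X(\s,-)$ give the points and
the order relation of a space. Hence the underlying poset functor $\X\to\Pos$
preserves limits, which proves the second assertion.
\end{proof}

\begin{theorem}\label{thm:main}
Every \KZ{} monad $\T$ on a category of spaces $\X$ is tame. Thus an algebra is
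algebraic if and only if it is split and its derived sequence never breaks off,
and the final term is then its largest basis.

If the regular monomorphisms of $\X$ are topological embeddings, as in $\Pos$ and
$\Top$, then a split algebra is algebraic if and only if $i_1\in\MT$ and
$\ext{i_1}$ is an epimorphism.
\end{theorem}

\begin{proof}
If $\T$ is idempotent, then all towers and derived sequences are constant and all
algebras are algebraic, so the assertions are trivial. Otherwise
Lemma~\ref{lem:S} applies. Every continuous map $g:TY\to\s$ satisfies
\[
g\cdot j_1=\ext g\cdot e_{TY}\cdot j_1=\ext g\cdot Te_Y\cdot j_1
=\ext{g\cdot e_Y}\cdot j_1 .
\]
Hence, for all continuous $g,g':TY\to\s$,
\begin{equation}\label{eq:absolute}
g\cdot e_Y\le g'\cdot e_Y\quad\Longrightarrow\quad g\cdot j_1\le g'\cdot j_1 .
\end{equation}

Fix $\xi\ge1$, and write $A=F_\xi Y$, $h=h_\xi$ and $j=j_\xi$. For $a\in A$,
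consider
\[
g=\chi_{e_A(a)}\cdot Th\qquad\text{and}\qquad g'=\chi_{j(a)} .
\]
Let $y\in Y$ with $g'(e_Y(y))=0$. Then $j(h(y))\le j(a)$, so $h(y)\le a$.
Therefore $Th(e_Y(y))=e_A(h(y))\le e_A(a)$, that is, $g(e_Y(y))=0$. We have shown
that $g\cdot e_Y\le g'\cdot e_Y$. Since $j$ factors through $j_1$,
\eqref{eq:absolute} gives $g(j(a))\le g'(j(a))=0$. This says that
$Th(j(a))\le e_A(a)$. So $\T$ is tame, and Theorem~\ref{thm:derived} applies.

Suppose now that $j_1$ is a topological embedding. Then every map $F_1Y\to\s$
extends to $TY$. By \eqref{eq:absolute}, two such maps which agree after
composition with $h_1$ are equal. As maps into $\s$ separate points, $h_1$ is
epic. We conclude by Remark~\ref{rem:onestep} and Lemma~\ref{lem:first}.
\end{proof}

\begin{example}
Adjoining a new least element to each connected component defines a lower monad
on $\Pos$. It sends the regular monomorphism $\{a,b\}\to\{a<c>b\}$ to a map which
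identifies the two new elements. So it is covered by Theorem~\ref{thm:main} and
not by Theorem~\ref{thm:HS}.
\end{example}

The last condition of Theorem~\ref{thm:main} differs from \eqref{HS} only in
having $\MT$ in the place of the $\T$-dense morphisms. Whether this matters
depends on the variance.

\begin{proposition}\label{prop:lower}
Let $\T$ be a lower monad on a category of spaces, let $X$ be a split algebra,
and let $i:A\to X$ be the equaliser of $t$ and $e_X$. If $i$ is $\T$-dense, then
$i\in\MT$. Hence \eqref{HS} holds if and only if $i$ is a basis.
\end{proposition}

\begin{proof}
If $\T$ is idempotent, then $i$ is invertible. So we may assume that $i$ is an
order embedding, by Lemma~\ref{lem:S}. Let $Ti\dashv g$ and $k=g\cdot Ti$. Then
$k$ is a homomorphism with $k\ge\id$ and $Ti\cdot k=Ti$; in particular
$\ext i\cdot k=\ext i$. It suffices to show that $k\cdot e_A=e_A$.

Fix $a\in A$, and put $w=e_A(a)$ and $u=k(w)\ge w$. If $e_A(y)\le u$, then
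applying $\ext i$ gives $i(y)\le i(a)$. Hence
\begin{equation}\label{eq:support}
e_A(y)\le u\quad\Longrightarrow\quad e_A(y)\le w .
\end{equation}
Let $O=TA\setminus\dn u$, and define $\rho,\psi:TA\to TA$ by
\[
\rho(v)=\begin{cases}v&\text{if }v\le u,\\u&\text{if }v\in O,\end{cases}
\qquad
\psi(v)=\begin{cases}w&\text{if }v\le u,\\u&\text{if }v\in O.\end{cases}
\]
Both maps are continuous: for $U$ open, $\rho^{-1}(U)$ is $\varnothing$ or
$U\cup O$, and $\psi^{-1}(U)$ is $\varnothing$, $O$ or $TA$. By
\eqref{eq:support} we have $\rho\cdot e_A\le\psi\cdot e_A$. So, by (K2), the
homomorphism $q=\ext{\rho\cdot e_A}$ satisfies $q\le\rho$ and $q\le\psi$.

Let $\varphi:TA\to TA$ agree with $q$ on $\dn u$ and with the identity on $O$.
Since $q(v)\le v$ for $v\le u$, we have
$\varphi^{-1}(U)=U\cap(q^{-1}(U)\cup O)$ for every open $U$. Thus $\varphi$ is
continuous. Moreover, $\varphi\cdot e_A=e_A$, so that $\id\le\varphi$ by (K2).
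Therefore $u\le\varphi(u)=q(u)\le\psi(u)=w$, as required. The last assertion
follows from Lemma~\ref{lem:first}.
\end{proof}

\begin{corollary}
For every \KZ{} monad on $\Pos$, and for every lower monad on $\Top$, a split
algebra is algebraic if and only if it satisfies \eqref{HS}.
\end{corollary}

\begin{proof}
For lower monads, combine Theorem~\ref{thm:main} and
Proposition~\ref{prop:lower}. On $\Pos$, conjugation with
$X\mapsto X^{\mathrm{op}}$ turns upper monads into lower ones.
\end{proof}

The remaining case on $\Top$, which is the variance of the filter monads, is a
true exception.

\begin{proposition}\label{prop:upper}
There is an upper monad on $\Top$ with a split algebra which satisfies
\eqref{HS} and is not algebraic.
\end{proposition}

\begin{proof}
Let $N=\{x_n\mid n<\omega\}\cup\{x_\infty\}$ be the Hausdorff space formed by a
convergent sequence and its limit. Give
$W=N\cup\{w_n\mid n<\omega\}\cup\{w_\infty\}$ the finest topology in which
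\[
x_n\to x_\infty,\qquad w_n\to w_\infty,\qquad w_n\le x_n,\qquad
w_n\le x_{n+1},\qquad w_\infty\le x_\infty .
\]
This is a T$_0$ space, and a map on it is continuous precisely when it preserves
these relations. Consider the T$_0$ spaces $B$ with the following property: for
every continuous $f:N\to B$ there is a largest continuous $f':W\to B$ with
$f'|_N\le f$, and $f'|_N=f$. These are the spaces Kan-injective with respect to
$N\to W$. Ad\'amek, Sousa and Velebil \cite{ASV15} proved that, for any set of
morphisms of $\Top$, the Kan-injective spaces and the maps preserving the
extensions form the Eilenberg--Moore category of a \KZ{} monad. So our spaces are
the algebras of an upper monad $\T$, whose homomorphisms are the continuous maps
$q$ with $(q\cdot f)'=q\cdot f'$ for all $f$.

For an algebra $B$ and $f:N\to B$, let $f^\flat:N\to B$ be obtained from $f$ by
lowering the value at $x_\infty$ to $f'(w_\infty)$. Then $f^\flat$ is continuous,
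$f^\flat\le f$, and $(q\cdot f)^\flat=q\cdot f^\flat$ for every homomorphism $q$.
The same change applied to $f'$ gives a continuous extension of $f^\flat$, whence
$f^{\flat\flat}=f^\flat$.

Every complete lattice is an algebra when its principal ideals are taken as
subbasic closed sets. Indeed, the set of limits of a sequence is then an
intersection of principal ideals, and hence principal. So we can take
$f'(w_n)=f(x_n)\wedge f(x_{n+1})$, and for $f'(w_\infty)$ the largest limit of
this sequence below $f(x_\infty)$. In $\s$ this gives $f^\flat=f$ for all $f$. On
the other hand, consider the lattice consisting of $\bot$, $\top$ and atoms $a_n$
($n<\omega$). The map with $f(x_n)=a_n$ and $f(x_\infty)=\top$ is continuous, and
$f^\flat(x_\infty)=\bot$. Since $f^\flat=\ext f\cdot e_N^\flat$, it follows that
$e_N^\flat\ne e_N$.

Let $k:TN\to TN$ be the homomorphism with $k\cdot e_N=e_N^\flat$. Then $k\le\id$
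and $k\neq\id$. It is idempotent because
$k\cdot e_N^\flat=(k\cdot e_N)^\flat=e_N^\flat$. Split it as $k=r\cdot p$, with
homomorphisms $p:TN\to X$ and $r:X\to TN$ such that $p\cdot r=\id$. Thus
$r\dashv p$. Put $j=p\cdot e_N$, so that $\ext j=p$. The algebra $(X,\alpha)$ is
split, with $t=Tj\cdot r$. As $\T$ is an upper monad, we have $\alpha\dashv t$
and $e_X\le t$. Hence
\[
t\cdot j=Tj\cdot k\cdot e_N\le Tj\cdot e_N=e_X\cdot j\le t\cdot j ,
\]
and $j=i\cdot h$ for some $h:N\to A$, where $i:A\to X$ is the equaliser of $t$
and $e_X$.

We claim that $h$ is a homeomorphism. Every $f:N\to\s$ factors through $h$, since
$\ext f\cdot r\cdot j=f^\flat=f$. Every map $A\to\s$ has the form $g\cdot i$ with
$g:X\to\s$, and it is determined by its composite with $h$, since
\[
g\cdot i=\ext g\cdot e_X\cdot i=\ext g\cdot t\cdot i=\ext{g\cdot j}\cdot r\cdot i .
\]
So $h$ induces an isomorphism between the lattices of open sets. As $N$ is sober
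and $A$ is T$_0$, the claim follows.

We may therefore take $i=j$. Then $Ti=t\cdot p$ has the left adjoint
$r\cdot\alpha$, which is what $\T$-density means for an upper monad, and
$\ext i=p$ is epic. So \eqref{HS} holds. However, $p$ is not invertible, so $X$ is
not algebraic by Theorem~\ref{thm:main} and Lemma~\ref{lem:first}.
\end{proof}

\section{The derived sequence for the Hoare monad}\label{sec:hoare}

The Hoare monad on $\Dcpo$ sends $P$ to the lattice $\Gamma P$ of all its
Scott-closed subsets, and its unit is $x\mapsto\dn x$. It is a lower monad. Its
algebras are the complete lattices, and its homomorphisms are the maps preserving
all joins. For a subset $A$ of a complete lattice $L$ which is closed under
directed joins, put
\[
A^*=\{a\in A\mid\text{for all $E\in\Gamma A$, }\;
a\le\textstyle\bigvee E\text{ implies }a\in E\}.
\]
This set is again closed under directed joins. Let $K_0L=L$ and
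$K_{\xi+1}L=(K_\xi L)^*$, with intersections at limit ordinals. Then $K_1L$
consists of the C-compact elements of \cite{HZ09} other than $\bot$. Taking
$E=\varnothing$ and $E=\dn b\cup\dn c$, we see that these are join-irreducible.

\begin{lemma}\label{lem:star}
If the inclusion $i:A\to L$ has a splitting $s$, then the equaliser of $s\cdot i$
and $e_A$ is $A^*$. If $A^*$ is join-dense in $L$, then $i$ has a splitting.
\end{lemma}

\begin{proof}
Here $\ext i(E)=\bigvee E$. If $s\dashv\ext i$, then $a\le\bigvee E$ is
equivalent to $s(a)\subseteq E$. So $a\in A^*$ if and only if $a\in s(a)$, that
is, $s(a)=e_A(a)$. If $A^*$ is join-dense, let $s(l)$ be the Scott closure of
$A^*\cap\dn l$ in $A$. Then $\bigvee s(l)=l$, and $s(l)\subseteq E$ if and only if
$l\le\bigvee E$. Thus $s$ is a left adjoint section of $\ext i$, and it preserves
joins.
\end{proof}

So the derived sequence of $L$ agrees with $(K_\xi L)_\xi$ for as long as it is
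defined. A subobject with a splitting is join-dense. Hence
Theorem~\ref{thm:main} takes the following form.

\begin{corollary}\label{cor:hoare}
A complete lattice $L$ is isomorphic to $\Gamma P$ for some dcpo $P$ if and only
if every $K_\xi L$ is join-dense in $L$.\qed
\end{corollary}

For $L=\Gamma P$, we identify $P$ with its set of principal ideals. The formula
$s_\xi=\Gamma h_\xi$ of Theorem~\ref{thm:derived} shows that, for $F\in K_\xi L$,
\begin{equation}\label{eq:step}
F\in K_{\xi+1}L\iff
F\text{ lies in the Scott closure of $\{\dn x\mid x\in F\}$ in }K_\xi L .
\end{equation}

We now fix an ordinal $\gamma\ge1$ and construct a dcpo $P=P(\gamma)$ for which
the process takes $\gamma$ steps. The construction is modelled on Johnstone's
non-sober dcpo \cite{Joh81} and on its iteration along a tree by Ho,
Goubault-Larrecq, Jung and Xi \cite{HGJX18}. Our trees are well-founded, so that
the non-principal irreducible closed sets are discarded one rank at a time.

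\subsection*{The nodes}
A \df{node} is a sequence $v=(\xi_0,(\xi_1,n_1),\dots,(\xi_k,n_k))$ with $k\ge0$,
ordinals $\gamma>\xi_0>\dots>\xi_k$ and natural numbers $n_1,\dots,n_k$. Its
\df{rank} is $\rk v=\xi_k$ and its \df{depth} is $k$. Nodes of depth $0$ are
\df{roots}. For $\xi<\rk v$, let $v_{\xi,n}$ be $v$ followed by $(\xi,n)$. We
call $v$ the parent of $u=v_{\xi,n}$ and write $v=u^+$. The sequence
$(v_{\xi,n})_{n<\omega}$ is the \df{column} $(v,\xi)$. We write $[v]$ for the set
of nodes which have $v$ as an initial segment, $v$ included.

We order the nodes by the relations $v_{\xi,n}<v_{\xi,n+1}<v$ and their
consequences. The nodes above a non-root $w$ form a chain: first the later members
of its column, then $w^+$, then the later members of the column of $w^+$, and so
on up to a root. Going up, rank never decreases and depth never increases. From
this description we read off:
\begin{enumerate}[label=(N\arabic*)]
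\item A directed set of nodes without largest element has a cofinal part which is
an infinite subset of a column.
\item A node above some member of $[v]$ lies in $[v]$ or is $>v$.
\item A node above some member of $[v_{\xi,m}]$ lies in $[v_{\xi,m'}]$ for some
$m'\ge m$, or is $\ge v$. So a node above members of $[v_{\xi,m}]$ for infinitely
many $m$ is $\ge v$.
\end{enumerate}

\subsection*{The dcpo}
Take a point $y_u$ for every non-root node $u$. Let $Y$ be the set of these
points, and put
\[
y_u<y_w\iff u^+\le w,\qquad\qquad Y_v=\{y_u\mid u^+\le v\}.
\]
This relation is transitive, and the depth drops strictly along it. So $Y$ is a
poset without infinite ascending chains, and each $Y_v$ is a downset of $Y$. For
every column $(v,\xi)$ and every $y\in Y_v$, we add a new chain
$c^{y,v,\xi}_0<c^{y,v,\xi}_1<\cdots$, and declare
\[
c^{y,v,\xi}_n<y_w\iff y\le y_w,\ \text{ or }\ w\in[v_{\xi,m}]\text{ for some }m\ge n .
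\]
There are no other relations. Transitivity follows from (N3), because $w'\ge v$
implies $y<y_{w'}$. Let $P$ be the resulting poset.

A directed subset of $P$ which meets the upper set $Y$ has a largest element. Any
other directed subset lies in one of the new chains. The supremum of the chain
$(c^{y,v,\xi}_n)_n$ is $y$, since a node lies in $[v_{\xi,m}]$ for at most one
$m$. So $P$ is a dcpo.

Say that $H\subseteq P$ \df{climbs} the column $(v,\xi)$ if, for infinitely many
$m$, it contains some $y_w$ with $w\in[v_{\xi,m}]$. By the description of directed
suprema, every Scott-closed set $H$ satisfies
\begin{equation}\label{dagger}
\text{if $H$ climbs $(v,\xi)$, then $Y_v\subseteq H$.}\tag{$\dagger$}
\end{equation}
Conversely, if $H$ is a downset of $Y$ satisfying \eqref{dagger}, then $\dn H$ is
Scott-closed in $P$. By (N3), this applies to $Y_v$. For $\rk v>0$ we thus obtain
a closed set $P_v=\dn Y_v$.

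\begin{lemma}\label{lem:Pv}
Let $v$ and $w$ be nodes of positive rank.
\begin{enumerate}
\item $P_v\subseteq P_w$ if and only if $v\le w$, and $P_v$ is not a principal
ideal.
\item For each $\xi<\rk v$, there is an increasing sequence of closed sets $R_n$
with $R_n\subseteq\dn y_{v_{\xi,n}}\subseteq P_v$ and $\bigvee_nR_n=P_v$. If
$\xi>0$, one can take $R_n=P_{v_{\xi,n}}$.
\item Every non-principal irreducible closed subset of $P$ is of the form $P_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $y_{v_{0,0}}\in P_w$ if and only if $v\le w$, which gives the first
claim. Suppose that $P_v$ has a largest element $y_u$. Then $u^+\le v$. Also
$y_{v_{0,n}}<y_u$ for some $n$, so $v\le u$, a contradiction.

(2) If $\xi>0$, the inclusions are clear. The union of the sets $P_{v_{\xi,n}}$
climbs $(v,\xi)$, so its closure is $P_v$. If $\xi=0$, take
$R_n=\bigcap_{m\ge n}\dn y_{v_{0,m}}$, which contains $c^{y,v,0}_n$ for all
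$y\in Y_v$.

(3) Let $F$ be irreducible, closed and not principal. Each point of $F$ lies below
a maximal point $x$ of $F$. By irreducibility, we cannot write $F=\dn x\cup F'$
with $F'$ closed and $x\notin F'$. Hence $x\in Y$, as otherwise $F\setminus\{x\}$
would be closed. So $F=\dn H$ with $H=F\cap Y$.

Fix a maximal point $x=y_u$ of $F$. For the same reason, $H\setminus\{x\}$
violates \eqref{dagger}. As $H$ satisfies it, there is a node $z$ with
$x\in Y_z\subseteq H$. Such nodes lie above $u^+$, so they form a chain and have
positive rank. By (N1) and~(2) there is a largest one, which we call $z$. Put
\[
H'=\{y_w\in H\mid w^+\notin[z]\}.
\]
This is a downset of $Y$. Indeed, suppose that $y_{w'}<y_w\in H'$ and
$(w')^+\in[z]$. Since $(w')^+\le w$ and $w^+\notin[z]$, (N2) gives $w\ge z$. But
then $x<y_w$, contradicting the maximality of $x$.

The set $H'$ also satisfies \eqref{dagger}. Indeed, suppose that it climbs
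$(v,\xi)$. Then $v\notin[z]$ and $Y_v\subseteq H$, and the choice of $z$ excludes
$v>z$. By (N2), no member of $[z]$ is below $v$. Hence $Y_v\subseteq H'$.

Thus $F$ is the union of the closed sets $P_z$ and $\dn H'$. The second one omits
$y_{z_{0,0}}$, so $F=P_z$.
\end{proof}

\begin{proposition}\label{prop:ranks}
Let $L=\Gamma P$. For every $\xi\ge1$,
\[
K_\xi L=P\cup\{P_v\mid\rk v\ge\xi\}.
\]
Moreover, if $\rk v=\xi$, then $E_v=\{F\in K_\xi L\mid F\subsetneq P_v\}$ is
Scott-closed in $K_\xi L$ and has join $P_v$.
\end{proposition}

\begin{proof}
Every $K_\xi L$ contains $P$. The members of $K_1L$ are irreducible, and each
$P_v$ belongs to $K_1L$ by \eqref{eq:step} and Lemma~\ref{lem:Pv}(2). With
Lemma~\ref{lem:Pv}(3), this proves the formula for $\xi=1$. It clearly passes to
limit ordinals, so assume that it holds for $\xi$.

If $\rk v>\xi$, then the sets $P_{v_{\xi,n}}$ belong to $K_\xi L$. So
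$P_v\in K_{\xi+1}L$, again by \eqref{eq:step} and Lemma~\ref{lem:Pv}(2).

Let $\rk v=\xi$. The downset $E_v$ contains $\dn x$ for all $x\in P_v$, so its
join is $P_v$. Suppose that some directed $D\subseteq E_v$ has join $P_v$. The
principal ideals are not cofinal in $D$, because $P_v$ is not principal. So the
sets $P_w$ are cofinal in $D$. By (N1), $D$ has a cofinal part indexed by an
infinite subset of a column $(z,\eta)$, where $\eta\ge\xi$. Its join is $P_z$, so
$z=v$ and $\eta<\rk v=\xi$, a contradiction. Hence $E_v$ is Scott-closed, and
$P_v\notin K_{\xi+1}L$.
\end{proof}

\begin{theorem}\label{thm:ordinals}
For the Hoare monad on $\Dcpo$ and every ordinal $\gamma\ge1$, there exist
\begin{enumerate}
\item an algebraic algebra whose derived sequence has length exactly $\gamma$,
and which does not satisfy \eqref{HS} if $\gamma\ge2$;
\item a split algebra which is not algebraic, although its derived sequence does
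not break off before $\gamma$ and $A_\gamma$ is join-dense.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $L=\Gamma P(\gamma)$. We have $\varnothing\notin K_1L$, and the ranks of
the nodes are exactly the ordinals below $\gamma$. So the length is $\gamma$ by
Proposition~\ref{prop:ranks}. If \eqref{HS} holds, then $i_1$ is a basis by
Proposition~\ref{prop:lower}, and the length is at most $1$.

(2) Let $P=P(\gamma+1)$ and $L=\Gamma P$, and let $v$ be the root of rank
$\gamma$. The set
\[
M=\{(F,\varepsilon)\in L\times\{0,1\}\mid P_v\subseteq F\text{ implies }\varepsilon=1\}
\]
is closed under meets, so it is a complete lattice. Let $\pi:M\to L$ be the
projection, and let $\ell(F)$ be the least element of $M$ over $F$. Then
$\ell\dashv\pi\dashv(-,1)$, so $\ell$ and $\pi$ preserve joins, and $\ell$ is an
order embedding. The element $x=(\varnothing,1)$ is an atom, and every element of
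$M$ has the form $\ell(F)$ or $\ell(F)\vee x$. We claim that
\begin{equation}\label{eq:M}
K_\xi M=\ell[K_\xi L]\cup\{x\}\quad\text{for }1\le\xi\le\gamma,
\qquad\text{and}\qquad x\notin K_{\gamma+1}M .
\end{equation}
It then follows that $K_\gamma M$ is join-dense and $K_{\gamma+1}M$ is not. So
Lemma~\ref{lem:star} and Corollary~\ref{cor:hoare} finish the proof.

We prove \eqref{eq:M} by induction, the limit steps being clear. Let
$\xi\le\gamma$, put $A=K_\xi M$ and $B=K_\xi L$, and assume the formula for $\xi$
if $\xi\ge1$. In any case $\ell[B]\subseteq A$ and
$\pi[A]\subseteq B\cup\{\varnothing\}$. Therefore, for $E\in\Gamma A$, the set
$\{F\in B\mid\ell(F)\in E\}$ is Scott-closed in $B$ and has join $\pi(\bigvee E)$.
It follows that $\ell[B^*]\subseteq A^*$.

Suppose that $\xi<\gamma$, so that $\ell(P_v)\in A^*$. Let $E\in\Gamma A$ with
$x\le\bigvee E$. Then some member of $E$ is above $x$, or else
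$P_v\subseteq\pi(\bigvee E)$, in which case $x\le\ell(P_v)\in E$. Either way
$x\in E$. So $x\in A^*$.

It remains to bound $A^*$ from above. If $\xi=0$, its members are
join-irreducible. So each is $x$ or of the form $\ell(F)$ with $F$ irreducible,
and such an $F$ lies in $K_1L$. If $\xi\ge1$, let $w$ be a node of rank $\xi$. As
$v$ is a root, no member of $E_w$ contains $P_v$. So no member of $\ell[E_w]$ is
above $x$, and $\ell[E_w]$ is Scott-closed in $A$. Its join is $\ell(P_w)$, whence
$\ell(P_w)\notin A^*$. For $\xi<\gamma$ this completes the formula for $\xi+1$.
For $\xi=\gamma$ and $w=v$, the same closed set shows that $x\notin A^*$.
\end{proof}

\section{Algebraic algebras over arbitrary categories}\label{sec:arbitrary}

Theorem~\ref{thm:HS} restricts the monad, and Theorem~\ref{thm:main} restricts
the base category. We end by showing that, when neither is restricted, being of
\KZ{} type is of no help in recognising free algebras.

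Let $\R$ be any monad, with functor $R$, on a complete and well-powered category
$\CC$. We define an order-enriched category $\X$ as follows. Its objects are the
pairs $(P,B)$ where $P$ is a poset, and $B$ is an object of $\CC$ if
$P=\varnothing$ and an $\R$-algebra otherwise. A morphism $(u,f):(P,B)\to(Q,C)$
consists of a monotone map $u:P\to Q$ and a morphism $f:B\to C$ of $\CC$, which
must be a homomorphism if $P\ne\varnothing$. We put $(u,f)\le(u',f')$ if $u\le u'$
and $f=f'$.

\begin{theorem}\label{thm:universal}
The category $\X$ is complete and well-powered. It carries a lower monad $\T$ for
which $B\mapsto(1,B)$ is a full embedding of $\CC^{\R}$ into the category of split
$\T$-algebras. The bases of $(1,B)$ are precisely the morphisms
$(\varnothing,C)\to(1,B)$ for which $C\to B$ is a basis of the $\R$-algebra $B$.
In particular, $(1,B)$ is algebraic if and only if $B$ is free.
\end{theorem}

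\begin{proof}
Limits are formed separately in $\Pos$ and in $\CC$. If the limit of the posets is
non-empty, then the second components form a diagram of $\R$-algebras, so their
limit is an $\R$-algebra. Consequently both components of a monomorphism are
monic, and $\X$ is well-powered.

Let $\Pos_\bot$ be the category of posets with a least element and monotone maps
preserving it, and let $P_\bot$ be $P$ with a new least element. The inclusion
$\Pos_\bot\times\CC^{\R}\to\X$ has a left adjoint, and the induced order-enriched
monad is given by
\[
T(\varnothing,C)=(1,RC),\qquad T(P,B)=(P_\bot,B)\quad\text{for }P\ne\varnothing .
\]
For every object $Z$, the second components of $Te_Z$ and $e_{TZ}$ are identities.
Their first components are the corresponding maps for the lower monad $(-)_\bot$
on $\Pos$. So $\T$ is a lower monad.

The algebra structure $(1_\bot,B)\to(1,B)$ has a left adjoint, which picks the
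least element in the first component and is the identity in the second. So $(1,B)$
is split. The morphisms $(1,B)\to(1,B')$ are given by the $\R$-homomorphisms
$B\to B'$, and all of them are $\T$-homomorphisms. Finally, a basis
$(u,f):(P,C)\to(1,B)$ requires $P_\bot\cong1$, that is, $P=\varnothing$. In that
case the induced homomorphism is $(\id,\ext f):(1,RC)\to(1,B)$, which is
invertible precisely when $f$ is a basis.
\end{proof}

\begin{example}
Let $\R$ be the free group monad on sets. The algebraic algebra $(1,\mathbb Z)$
has exactly two bases up to isomorphism, given by $1$ and $-1$, and an
automorphism exchanges them. Hence no isomorphism-invariant construction of a
subobject, iterated or not, produces a basis for every algebraic algebra.
Furthermore, by the Adian--Rabin theorem \cite{Rab58}, no algorithm decides from a
finite presentation whether a group $G$ is free. So none decides whether the split
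algebra $(1,G)$ is algebraic.
\end{example}

\end{document}
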